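\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Frac}{\operatorname{frac}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short Proofs of the Generalized Samuel Criteria\\ for Unique Factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
Daigle, Freudenburg and Nagamine extended two criteria of P.\,Samuel, concerning
$A[X]/(aX-b)$ and $A[Z]/(Z^c-F)$, to Krull domains $A$. We give a short proof of each
extension, using only the classical theorems of Gauss and Nagata on class groups and basic
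properties of Krull domains. The proofs also sharpen the statements: (1) one hypothesis on
$(a,b)$ is removed, and (2) the class groups of $A$ and $A[Z]/(Z^c-F)$ are isomorphic whether
or not they are finitely generated.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be an integral domain. Samuel \cite{Samuel} found conditions under which unique
factorization passes from $A$ to each of the following rings.
\begin{itemize}
\item[(i)] $A'=A[X]/(aX-b)$, where $a$ and $b$ are relatively prime.
\item[(ii)] $B=A[Z]/(Z^c-F)$, where $A$ is $\Z$-graded and $F$ is a homogeneous prime whose
degree is relatively prime to $c$.
\end{itemize}
The two principal results of Daigle, Freudenburg and Nagamine \cite{DFN}, their First and Third
Criteria, extend Samuel's work to Krull domains. The purpose of this note is to prove both
results, in full, by simpler means.

For (i), Samuel took $A$ to be noetherian (\cite{Samuel}, Proposition\,7.6). The First Criterion
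(\cite{DFN}, Theorem\,3.1) assumes instead that $\bigcap_n(pA+bA)^n=(0)$ for the relevant prime
factors $p$ of $a$, along with a condition on pairs of these factors. Its proof uses a
recursively defined chain of colon ideals, several inductions on coefficients of polynomials,
and the theory of quasi-regular sequences. We replace these by one comparison of leading terms,
in which $p$ and $b$ carry suitable weights. The condition on pairs of factors is then not
needed ({\it Theorem\,\ref{fraction}}).

For (ii), Samuel treated certain graded polynomial rings $A$ (\cite{Samuel}, Theorem\,8.1). For
polynomial rings over a field, with $F$ not necessarily prime, the class group of $B$ is computed
by Singh and Spiroff \cite{SS}, who attribute more general results to Scheja and Storch
\cite{Scheja}. Freudenburg and Nagamine proved that $A$ is a unique factorization domain (UFD) if
and only if $B$ is, assuming that $A$ is noetherian and finitely generated over $A_0$
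(\cite{FN}, Theorem\,2.2). They do so by adjoining a further root of $F$. The Third Criterion
(\cite{DFN}, Theorem\,3.8) has no finiteness hypothesis on $A$. Its proof uses three auxiliary
root extensions, the norm map on divisors and a lemma on abelian groups, and gives
$\Cl(A)\cong\Cl(B)$ when one of these groups is finitely generated. We obtain the criterion, with
$\Cl(A)\cong\Cl(B)$ in all cases, from the single change of variables
\[
B_F[t,t^{-1}]\cong A_F[t,t^{-1}]
\]
({\it Theorem\,\ref{root}}). For complex affine varieties this isomorphism is due to Dubouloz and
Poloni (\cite{DP}, Proposition\,2), who used it to study Laurent cancellation. Our contribution in
case (ii) is to observe that it holds over every graded domain and makes the auxiliary
constructions unnecessary.

{\it Section\,\ref{prelim}} lists the classical facts that we assume and proves two standard
lemmas. {\it Section\,\ref{criteria}} proves the criteria. As in \cite{Samuel} and \cite{DFN}, the
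plan is to invert some primes and then descend by Nagata's theorem. {\it Section\,\ref{app}}
removes the noetherian hypothesis from a further criterion of \cite{DFN}. No result of
\cite{DFN}, \cite{DP} or \cite{FN} is assumed in any proof.

\section{Preliminaries}\label{prelim}

Rings are commutative with $1$. We write $R_f=R[1/f]$, and $\Frac(R)$ for the field of fractions
of a domain $R$. If $K$ is a field, $K^{(n)}$ is the field of rational functions in $n$ variables
over $K$. Nonzero elements $a,b$ of a domain $R$ are called {\bf relatively prime} when
$aR\cap bR=abR$.

\subsection{Krull Domains}
A domain $R$ is a {\bf Krull domain} if it is the intersection of the valuation rings of a family
of discrete valuations of $\Frac(R)$, almost all of which vanish on any given nonzero element. Its
divisor class group is denoted by $\Cl(R)$. The following textbook facts are the only results that
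we quote.

\begin{proposition}\label{classical} {\rm (\cite{Fossum}, \S\S\,1,\,6,\,7,\,8)}
\begin{itemize}
\item[{\bf (a)}] The class of Krull domains is closed under localization, under finite
intersection within a field, and under intersection with a subfield of the field of fractions.
\item[{\bf (b)}] {\rm (Nagata)} If $R$ is a Krull domain and $S$ is a multiplicative set generated
by prime elements, then $\Cl(S^{-1}R)\cong\Cl(R)$.
\item[{\bf (c)}] {\rm (Gauss)} If $R$ is a Krull domain, then so is the polynomial ring $R[t]$, and
$\Cl(R[t])\cong\Cl(R)$.
\item[{\bf (d)}] The UFDs are exactly the Krull domains with trivial class group.
\end{itemize}
\end{proposition}

Since $t$ is prime in $R[t]$ and $R=R[t^{\pm1}]\cap\Frac(R)$, parts (a)--(c) give:

\begin{corollary}\label{laurent}
A domain $R$ is a Krull domain if and only if $R[t^{\pm1}]$ is one, and then
$\Cl(R)\cong\Cl(R[t^{\pm1}])$.
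\end{corollary}

\subsection{Inverting Primes}
Call a prime element $p$ of a domain $R$ {\bf separated} if $\bigcap_np^nR=(0)$. The next lemma is
a standard form of Nagata's criterion; compare \cite{DFN}, Proposition\,2.4.

\begin{lemma}\label{descent}
Let $R$ be a domain and let $f$ be a unit times a product of primes $p_1,\dots,p_s$ of $R$, where
$s\ge0$. Then $R$ is a Krull domain if and only if $R_f$ is a Krull domain and each $p_i$ is
separated. In this case $\Cl(R)\cong\Cl(R_f)$.
\end{lemma}

\begin{proof}
Suppose that $R$ is a Krull domain. The assertions about $R_f$ follow from
{\it Proposition\,\ref{classical}(a),(b)}. The non-unit $p_i$ has positive value under one of the
discrete valuations defining $R$, so it is separated.

For the converse, note that the exponent of the separated prime $p_i$ in a nonzero element of $R$
is finite. It defines a discrete valuation $v_i$ of $\Frac(R)$, with valuation ring $V_i\supset R$.
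Write a nonzero element of $R_f\cap V_1\cap\dots\cap V_s$ as $r/d$, where $r\in R$ and $d$ is a
product of as few factors $p_i$ as possible. If $p_i$ occurred in $d$, then $v_i(r)\ge v_i(d)>0$
and we could cancel it. So $d=1$. Thus $R=R_f\cap V_1\cap\dots\cap V_s$, which is a Krull domain by
{\it Proposition\,\ref{classical}(a)}.
\end{proof}

\subsection{Graded Domains}
For a $\Z$-graded domain $R=\bigoplus_iR_i$, let $K(R)$ be the subfield of $\Frac(R)$ formed by the
fractions $r/s$ with $r,s\in R_i$ for some $i$ and $s\ne0$.

\begin{lemma}\label{field}
If $R\ne R_0$, then $\Frac(R)\cong K(R)^{(1)}$.
\end{lemma}

\begin{proof}
The degrees of quotients of nonzero homogeneous elements form a group $d\Z$ with $d>0$. Let $w$ be
such a quotient of degree $d$. Then $R_{di}\subset K(R)w^i$ for all $i$, so $\Frac(R)=K(R)(w)$.
The nonzero terms of a polynomial in $w$ over $K(R)$ have distinct degrees and so cannot sum to
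zero. Hence $w$ is transcendental over $K(R)$.
\end{proof}

\section{The Two Criteria}\label{criteria}

\subsection{Criterion for Adjoining a Fraction}

\begin{theorem}\label{fraction}
Let $A$ be a Krull domain and let $a,b\in A\setminus\{0\}$ be relatively prime, where $a$ is a unit
or a product of primes. Let $P$ be the set of primes $p$ of $A$ such that $p\mid a$ and
$pA+bA\ne A$, and assume that $pA+bA$ is a prime ideal for each $p\in P$. Then
\[
A'=A[X]/(aX-b)
\]
is a domain, and the following hold.
\begin{itemize}
\item[{\bf (a)}] $A'$ is a Krull domain if and only if $\bigcap_n(pA+bA)^n=(0)$ for each $p\in P$.
\item[{\bf (b)}] When the conditions in {\rm (a)} hold, $\Cl(A')\cong\Cl(A)$, and $A'$ is a UFD if
and only if $A$ is a UFD.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $ag=(aX-b)h$ in $A[X]$. Then $a$ divides each coefficient of $bh$, hence each
coefficient of $h$, and so $g\in(aX-b)$. Thus $a$ is not a zero divisor in $A'$, and $A'$ embeds in
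$A'_a=A_a$. We identify $A'$ with the domain $A[x]\subset A_a$, where $x=b/a$.

Let $p$ be a prime factor of $a$ in $A$ and put $\pp=pA+bA$. Then
\begin{equation}\label{fibre}
A'/pA'=(A/\pp)[X],
\end{equation}
where $X$ is the class of $x$. So $p$ is prime in $A'$ if $p\in P$, and is a unit of $A'$
otherwise. In particular, {\it Lemma\,\ref{descent}} applies with $f=a$ to both $A$ and $A'$. Since
$A'_a=A_a$, it shows that $A'$ is a Krull domain if and only if each $p\in P$ is separated in $A'$,
and that $\Cl(A')\cong\Cl(A_a)\cong\Cl(A)$ in this case. Every nonzero ideal of $A'$ contains a
nonzero element of $A$, because $A'\subset A_a$. In view of {\it Proposition\,\ref{classical}(d)},
it therefore suffices to prove, for each $p\in P$, that
\begin{equation}\label{contraction}
\textstyle A\cap\bigcap_np^nA'=\bigcap_n\pp^n .
\end{equation}

Collecting the prime factors of $a$ that are associates of $p$ in $A'$, write $a=p^eu$ with $e\ge1$
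and $u\in A'\setminus pA'$. Then $b=p^ey$, where $y=ux$. The class of $y$ in \eqref{fibre} is a
nonzero multiple of $X$, hence a nonconstant polynomial over the domain $A/\pp$. Its powers have
distinct degrees, so for $c_j\in A$:
\begin{equation}\label{independent}
\textstyle\sum_jc_jy^j\in pA'\quad\Longrightarrow\quad c_j\in\pp\ \text{ for all }j.
\end{equation}

For $n\ge0$, let $I_n$ be the ideal of $A$ generated by the monomials $p^ib^j$ ($i,j\ge0$) of
weight $i+ej\ge n$. Then
\[
\pp I_n\subset I_{n+1},\qquad I_{en}\subset\pp^n\subset I_n,\qquad I_n\subset p^nA',
\]
the last because $p^ib^j=p^{i+ej}y^j$. So \eqref{contraction} will follow once we show that
$A\cap p^nA'\subset I_n$ for all $n$. This is clear for $n=0$. Assume it for $n$, and let
$r\in A\cap p^{n+1}A'$. Then $r\in I_n$, so
\[
r=\sum_{0\le j\le n/e}c_j\,p^{n-ej}b^j+r'=p^n\sum_{0\le j\le n/e}c_jy^j+r'
\]
with $c_j\in A$ and $r'\in I_{n+1}$. Both $r$ and $r'$ lie in $p^{n+1}A'$, so
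$\sum_jc_jy^j\in pA'$. By \eqref{independent}, every $c_j$ lies in $\pp$, whence
$r\in\pp I_n+I_{n+1}=I_{n+1}$.
\end{proof}

\begin{remark}
{\it Theorem\,\ref{fraction}} contains the First Criterion of \cite{DFN}. The standing hypotheses
above are the conditions $\mathcal P$(i) and $\mathcal P$(ii) of that paper, and the condition in
(a) is $\mathcal P$(iv). The remaining condition $\mathcal P$(iii) requires that $q\notin pA+bA$
for non-associate $p,q\in P$, and we have not used it. It does not follow from the other three:
take $A=k[s_1,s_2,\dots]$, a polynomial ring over a field, with $a=s_1(s_1+s_2)$ and $b=s_2$. If $A$
is noetherian, the condition in (a) holds by the Krull Intersection Theorem, so \cite{DFN},
Corollary\,3.5 is included as well.
\end{remark}

\subsection{Criterion for Adjoining a Root}

\begin{theorem}\label{root}
Let $A=\bigoplus_{i\in\Z}A_i$ be a $\Z$-graded domain, let $F\in A_\omega\setminus\{0\}$, and let
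$c$ be a positive integer with $\gcd(c,\omega)=1$. Then
\[
B=A[Z]/(Z^c-F)
\]
is a domain and $\Frac(B)\cong\Frac(A)$. If $F$ is prime in $A$, then in addition:
\begin{itemize}
\item[{\bf (a)}] $B$ is a Krull domain exactly when $A$ is one.
\item[{\bf (b)}] If $A$ and $B$ are Krull domains, then $\Cl(B)\cong\Cl(A)$.
\item[{\bf (c)}] $B$ is a UFD exactly when $A$ is one.
\end{itemize}
\end{theorem}

\begin{proof}
Let $z\in B$ be the class of $Z$. As $B$ is a free $A$-module with basis $1,z,\dots,z^{c-1}$, the
element $z^c=F$ is not a zero divisor in $B$. So $A\subset B\subset B_z$.

Let $\sigma$ be the automorphism of $L=A[Z^{\pm1},t^{\pm1}]$ that fixes $Z$ and $t$ and multiplies
$A_i$ by $t^i$ for each $i$. Choose integers $m,n$ with $cm+\omega n=1$, and put $U=Z^ct^{-\omega}$
and $V=Z^nt^m$. The matrix of exponents has determinant $1$, so $L$ is also the Laurent polynomial
ring $A[U^{\pm1},V^{\pm1}]$. Since
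\[
\sigma(Z^c-F)=Z^c-t^\omega F=t^\omega(U-F),
\]
we obtain
\begin{equation}\label{cylinder}
B_z[t^{\pm1}]=L/(Z^c-F)\cong L/(U-F)=A_F[V^{\pm1}].
\end{equation}
In particular, $B$ is a domain.

Next we compare the fields of fractions. If $\omega=0$, then $c=1$ and $B=A$, so let $\omega\ne0$.
Grade $B$ by giving $A_iz^j$ the degree $ci+\omega j$, which respects the relation $z^c=F$. For
$i\in\Z$ and $0\le j<c$ these degrees are pairwise distinct, because $\gcd(c,\omega)=1$. So the
homogeneous components of $B$ are these groups $A_iz^j$, and therefore $K(B)=K(A)$. By
{\it Lemma\,\ref{field}}, $\Frac(B)\cong K(A)^{(1)}\cong\Frac(A)$.

Now let $F$ be prime. Then $z$ is prime in $B$, since $B/zB=A/FA$. Moreover,
\[
z^{ck}B=F^kA\oplus F^kAz\oplus\dots\oplus F^kAz^{c-1}\qquad(k\ge0),
\]
so $z$ is separated in $B$ if and only if $F$ is separated in $A$. By \eqref{cylinder} and
{\it Corollary\,\ref{laurent}}, $B_z$ is a Krull domain if and only if $A_F$ is one, and their
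class groups are then isomorphic. {\it Lemma\,\ref{descent}} now gives (a) and, in the Krull case,
\[
\Cl(B)\cong\Cl(B_z)\cong\Cl(A_F)\cong\Cl(A).
\]
This is (b), and (c) follows by {\it Proposition\,\ref{classical}(d)}.
\end{proof}

\begin{remark}
{\it Theorem\,\ref{root}} contains the Third Criterion of \cite{DFN}. The two statements differ
only in part (b). There, each class group is shown to be a direct summand of the direct sum of two
copies of the other, and an isomorphism is obtained when one of them is finitely generated.
\end{remark}

\begin{remark}
Rescaling $A$ by means of its grading is Samuel's device. When $c\equiv1\pmod\omega$ one can
rescale by a power of $Z$, which gives $B_z\cong A_F$, and the auxiliary roots in \cite{FN} and
\cite{DFN} serve to reach such a case. Rescaling by a new variable, as in \cite{DP}, works for
every $c$ at once. This variable cannot be omitted from \eqref{cylinder}: for $A=\C[x,y]$,
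$F=x^2+y^5$ and $c=3$, the $\C$-algebras $B_z$ and $A_F$ are not isomorphic
(\cite{DP}, Proposition\,10). The proof of \cite{DP}, Corollary\,5 already notes, for smooth
surfaces, that \eqref{cylinder} carries factoriality from $A_F$ to $B_z$.
\end{remark}

\section{Application: Monomial Relations over a Krull Domain}\label{app}

For a noetherian UFD $A$, the following is the Fifth Criterion of \cite{DFN}, Theorem\,3.17(b).
The reduction to the two criteria above is the one used in that paper.

\begin{corollary}
Let $A$ be a $\Z$-graded Krull domain, let $F\in A_\omega$ be prime, and let $e_1,\dots,e_n$ be
positive integers, $n\ge1$, with $\gcd(e_1,\dots,e_n,\omega)=1$. Then
\[
B=A[Z_1,\dots,Z_n]/(Z_1^{e_1}\cdots Z_n^{e_n}-F)
\]
is a Krull domain with $\Cl(B)\cong\Cl(A)$ and $\Frac(B)\cong\Frac(A)^{(n-1)}$. In particular, if
$A$ is a UFD, then so is $B$.
\end{corollary}

\begin{proof}
By {\it Theorem\,\ref{root}}, we may assume that $n\ge2$. In $R=A[Z_1,\dots,Z_{n-1}]$, the monomial
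$a=Z_1^{e_1}\cdots Z_{n-1}^{e_{n-1}}$ is relatively prime to $F$, and each ideal $(Z_i,F)$ is
prime. In an element of $(Z_i,F)^k$, the coefficient of $Z_i^j$ is divisible by $F^{k-j}$ for
$j\le k$. Since $F$ is separated in $A$, it follows that $\bigcap_k(Z_i,F)^k=(0)$. By
{\it Theorem\,\ref{fraction}} and {\it Proposition\,\ref{classical}(c)}, the ring
$R'=R[X]/(aX-F)$ is a Krull domain with $\Cl(R')\cong\Cl(A)$, and $\Frac(R')=\Frac(R)$. The class
$x=F/a$ of $X$ is prime in $R'$, since $R'/xR'=R/FR$.

Let $d=\gcd(e_1,\dots,e_{n-1})$, and let $\mu$ be the product of the prime numbers dividing $e_n$
but not $\omega$. Assign integer degrees to $Z_1,\dots,Z_{n-1}$ so that $\deg a=\mu d$. Then $R'$ is
$\Z$-graded with $\deg x=\omega-\mu d$. Each prime number dividing $e_n$ divides exactly one of
$\omega$ and $\mu d$, so $\gcd(e_n,\deg x)=1$. Now apply {\it Theorem\,\ref{root}} to
$B\cong R'[Z_n]/(Z_n^{e_n}-x)$.
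\end{proof}

\end{document}
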